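\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title[Lipschitz harmonic functions: an elementary proof]{An elementary construction of Lipschitz harmonic functions on vertex-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that infinite, locally finite, vertex-transitive graphs carry non-constant Lipschitz harmonic functions. The proof makes no distinction between amenable and non-amenable graphs.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the existence of non-constant Lipschitz harmonic functions on graphs (the terms are defined in the next section). Their existence on infinite Cayley graphs is one of the steps in Kleiner's proof of Gromov's polynomial growth theorem \cite{Kleiner}, and Shalom and Tao \cite[\S 6]{ST} gave a direct construction in that setting. For vertex-transitive graphs, Trofimov \cite{Trofimov} obtained a non-constant harmonic function without the Lipschitz bound (see also \cite{Tointon}). Georgakopoulos and Wendland \cite[Problem 1.1]{GW} asked for a Lipschitz one, and Amir, Blachar, Gerasimova and Kozma \cite{ABGK} proved that it always exists.

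The proof in \cite{ABGK}, the only earlier one known to us, has two unrelated halves. For non-amenable graphs it combines Cheeger's inequality with the entropy criterion for the existence of non-constant bounded harmonic functions \cite{CPL}. For amenable graphs it takes almost harmonic functions from the spectral theorem and averages them against the Haar measure of the automorphism group, which is unimodular by a theorem of Soardi and Woess \cite{SW}.

Here we treat all graphs by a single argument, which uses no tool beyond Fatou's lemma, dominated convergence and diagonal subsequences. We show that the gradient of the truncated Green function is always unbounded in $\ell^1$ (Lemma~\ref{l:unbounded}). We then pair this gradient with its sign, normalize, and take a limit. That second step is due to Shalom and Tao: it is the ``non-amenable'' case of \cite[\S 6]{ST}. Our contribution is the lemma, which shows that no other case is needed.

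\begin{thm}[\cite{ABGK}]\label{t:main}
Let $G$ be a vertex-transitive graph which is infinite and locally finite. Then there is a harmonic function on $G$ which is Lipschitz and not constant.
\end{thm}

\section{Proof of Theorem \ref{t:main}}

We first fix the terminology.

\begin{defn}
Let $G=(V,E)$ be a locally finite graph. The Laplacian of $f\colon V\to\mathbb{R}$ is $\Delta f(v)=\sum_{w\sim v}(f(v)-f(w))$. We call $f$ harmonic when $\Delta f$ vanishes identically, and Lipschitz when
$\|\nabla f\|_\infty:=\sup_{v\sim w}|f(v)-f(w)|$ is finite.
\end{defn}

If $G$ is disconnected, the indicator function of a component proves the theorem. So let $G$ be connected, denote its degree by $d$, and fix a vertex $o$.

Let $P=I-\frac1{2d}\Delta$ be the transition matrix of the lazy random walk, and let $p_k(v,z)$ be the entries of $P^k$. The matrix $P^k$ is symmetric, stochastic and invariant under automorphisms, and $p_k(v,z)=0$ when $\dist(v,z)>k$. By transitivity, the return probability $r_k:=p_k(z,z)$ does not depend on $z$. We will need the standard inequality
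\begin{equation}\label{e:diag}
p_k(v,z)\le r_k .
\end{equation}
To check it, note that every finitely supported $f\colon V\to\mathbb{R}$ satisfies
$$\langle f,Pf\rangle=\frac1{2d}\sum_{\{v,w\}\in E}\bigl(f(v)+f(w)\bigr)^2\ge0 .$$
With $j=\lfloor k/2\rfloor$, the number $\langle f,P^kf\rangle$ equals $\langle P^jf,P^jf\rangle$ or $\langle P^jf,P(P^jf)\rangle$, so it is non-negative too. For $f=\delta_v-\delta_z$ this number is $2r_k-2p_k(v,z)$, which gives \eqref{e:diag}.

\begin{defn}
For $n\ge1$, the truncated Green function and the $\ell^1$ size of its gradient are
$$g_n(v,z)=\sum_{k=0}^{n-1}p_k(v,z),\qquad
L_n=\max_{w\sim o}\sum_{z\in V}|g_n(o,z)-g_n(w,z)| .$$
\end{defn}

Transitivity and the telescoping identity $\Delta\sum_{k<n}P^k=2d(I-P^n)$ give, respectively,
\begin{align}
\sum_{z\in V}|g_n(v,z)-g_n(w,z)|&\le L_n &&\text{for all } v\sim w,\label{e:grad}\\
\sum_{w\sim v}\bigl(g_n(v,z)-g_n(w,z)\bigr)&=2d\bigl(\delta_v(z)-p_n(v,z)\bigr) &&\text{for all } v,z.\label{e:lap}
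\end{align}

The proof of the next lemma uses the classical potential kernel $a(v,z)$ of the walk (see \cite{Spitzer} for lattices). The idea is that for $w\sim o$ the function $a(w,\cdot)$ is a rearrangement of $a(o,\cdot)$. A truncation will show that their difference, if summable, has total sum zero, and this is incompatible with \eqref{e:lap}.

\begin{lem}\label{l:unbounded}
The sequence $L_n$ is unbounded.
\end{lem}

\begin{proof}
Suppose that $L_n\le C$ for all $n$. The series
$$a(v,z):=\sum_{k=0}^\infty\bigl(r_k-p_k(v,z)\bigr)$$
has non-negative terms by \eqref{e:diag}. Its partial sums $g_n(z,z)-g_n(v,z)$ are at most $C\dist(v,z)$, by \eqref{e:grad} applied along a shortest path. Hence it converges. In particular its terms tend to $0$, so for every finite $F\subset V$,
$$|F|\limsup_{k\to\infty} r_k=\limsup_{k\to\infty}\sum_{z\in F}p_k(o,z)\le1 .$$
As $V$ is infinite, $r_k\to0$, and so $p_k(o,z)\to0$ for every $z$.

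For $w\sim o$ put
$$h_w(z):=a(w,z)-a(o,z)=\lim_{n\to\infty}\bigl(g_n(o,z)-g_n(w,z)\bigr).$$
Fatou's lemma gives $\sum_z|h_w(z)|\le C$. Letting $n\to\infty$ in \eqref{e:lap} with $v=o$ gives $\sum_{w\sim o}h_w=2d\,\delta_o$. Therefore
\begin{equation}\label{e:total}
\sum_{w\sim o}\ \sum_{z\in V}h_w(z)=2d .
\end{equation}

Now we truncate $a$ at height $t_m:=r_0+\dots+r_{m-1}$. If $\dist(v,z)\ge m$, then the first $m$ terms of the series $a(v,z)$ are $r_0,\dots,r_{m-1}$, so $a(v,z)\ge t_m$. Thus
$$S_m(v):=\sum_{z\in V}\bigl(t_m-\min\{a(v,z),t_m\}\bigr)$$
has only finitely many non-zero terms. Since $a(\gamma v,\gamma z)=a(v,z)$ for every automorphism $\gamma$, transitivity shows that $S_m$ is constant. So for $w\sim o$,
$$\sum_{z\in V}\bigl(\min\{a(w,z),t_m\}-\min\{a(o,z),t_m\}\bigr)=S_m(o)-S_m(w)=0 .$$
The summand on the left is at most $|h_w(z)|$ in absolute value. It tends to $h_w(z)$ as $m\to\infty$, because all values of $a$ are at most $\sum_k r_k=\lim_m t_m$ (this limit may be infinite). By dominated convergence, $\sum_z h_w(z)=0$ for every $w\sim o$, contradicting \eqref{e:total}.
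\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemma~\ref{l:unbounded} we may restrict $n$ to a subsequence along which $0<L_n\to\infty$ and the maximum defining $L_n$ is always attained at the same neighbour $u$ of $o$. Define
$$s_n(z)=\sgn\bigl(g_n(o,z)-g_n(u,z)\bigr),\qquad
f_n(v)=\frac1{L_n}\sum_{z\in V}s_n(z)\bigl(g_n(o,z)-g_n(v,z)\bigr),$$
where the sum is finite for each $v$. Then
$$f_n(o)=0,\qquad f_n(u)=1,\qquad \|\nabla f_n\|_\infty\le1,\qquad \|\Delta f_n\|_\infty\le\frac{4d}{L_n}.$$
Indeed, the two equalities hold by construction and the gradient bound follows from \eqref{e:grad}. The last bound follows from \eqref{e:lap}, since $\sum_z|\delta_v(z)-p_n(v,z)|\le2$.

In particular $|f_n(v)|\le\dist(o,v)$ for all $n$ and $v$. As $V$ is countable, a diagonal subsequence of the $f_n$ converges pointwise to a function $f$. The limit satisfies $\|\nabla f\|_\infty\le1$ and, by local finiteness, $\Delta f\equiv0$. It is not constant, since $f(o)=0$ and $f(u)=1$.
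\end{proof}

\begin{thebibliography}{9}

\bibitem{ABGK}
G.~Amir, G.~Blachar, M.~Gerasimova and G.~Kozma,
\emph{Lipschitz harmonic functions on vertex-transitive graphs},
arXiv:2309.06247 (2023).

\bibitem{CPL}
M.~Carrasco Piaggio and P.~Lessa,
\emph{Equivalence of zero entropy and the Liouville property for stationary random graphs},
Electron. J. Probab. \textbf{21} (2016).

\bibitem{GW}
A.~Georgakopoulos and A.~Wendland,
\emph{A study of 2-ended graphs via harmonic functions},
arXiv:2304.13317 (2023).

\bibitem{Kleiner}
B.~Kleiner,
\emph{A new proof of Gromov's theorem on groups of polynomial growth},
J. Amer. Math. Soc. \textbf{23} (2010), 815--829.

\bibitem{ST}
Y.~Shalom and T.~Tao,
\emph{A finitary version of Gromov's polynomial growth theorem},
Geom. Funct. Anal. \textbf{20} (2010), 1502--1547; arXiv:0910.4148.

\bibitem{SW}
P.~M.~Soardi and W.~Woess,
\emph{Amenability, unimodularity, and the spectral radius of random walks on infinite graphs},
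Math. Z. \textbf{205} (1990), 471--486.

\bibitem{Spitzer}
F.~Spitzer,
\emph{Principles of Random Walk}, 2nd ed.,
Springer, 1976.

\bibitem{Tointon}
M.~C.~H.~Tointon,
\emph{Characterisations of algebraic properties of groups in terms of harmonic functions},
Groups Geom. Dyn. \textbf{10} (2016), 1007--1049.

\bibitem{Trofimov}
V.~I.~Trofimov,
\emph{The existence of nonconstant harmonic functions on infinite vertex-symmetric graphs},
European J. Combin. \textbf{19} (1998), 519--523.

\end{thebibliography}

\end{document}
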